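\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BFq}{\mathbf{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lb}{\underline{L}}
\newcommand{\bb}{\underline{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

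\begin{document}

\title[Scattering from infinity for MKG in Lorenz gauge]{A short proof of scattering from infinity for the Maxwell Klein Gordon equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of He's theorem that small radiation fields satisfying the asymptotic Lorenz gauge condition are attained by a global solution of the Maxwell Klein Gordon equations in Lorenz gauge. The proof rests on one weighted spacetime estimate for the flat wave operator, obtained from a multiplier modelled on the scaling vector field. In the norms of this estimate the nonlinearity is bounded pointwise, the solution is the fixed point of a contraction, and the gauge condition follows from the same estimate. Under He's hypotheses we control one more derivative of the remainder and obtain faster decay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
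\tableofcontents

\section{Introduction}

This paper concerns solutions with prescribed behavior at infinity of the massless Maxwell Klein Gordon (MKG) system
\begin{equation}\label{eq:mkg}
D^\alpha D_\alpha\phi=0,\qquad \partial^\beta F_{\alpha\beta}=J_\alpha:=\Im(\phi\overline{D_\alpha\phi}).
\end{equation}
The unknowns are a complex function $\phi$ and a real one form $A$, with $D_\alpha=\partial_\alpha+iA_\alpha$ and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. The metric is $\operatorname{diag}(-1,1,1,1)$, so that $\Box=-\partial_t^2+\Delta$. In the Lorenz gauge
\begin{equation}\label{eq:lorenz}
\lambda:=\partial^\alpha A_\alpha=0,
\end{equation}
the system \eqref{eq:mkg} is equivalent to the reduced MKG equations
\begin{equation}\label{eq:rmkg}
\Box\phi=-2iA^\alpha\partial_\alpha\phi+A^\alpha A_\alpha\phi,\qquad
\Box A_\alpha=-\Im(\phi\overline{\partial_\alpha\phi})+\abs{\phi}^2A_\alpha .
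\end{equation}
We abbreviate \eqref{eq:rmkg} as $\Box\Psi=\cN(\Psi)$, where $\Psi=(\phi,A)$.

Candy-Kauffman-Lindblad \cite{CKL19} described the asymptotics of small solutions in terms of radiation fields. He \cite{He21} proved the converse, the existence of scattering states: every small admissible set of radiation fields comes from a solution. Our purpose is to give a simpler proof of that theorem.

\subsection{Statement of the main results}

We work on the half space $\BR^{1+3}_+=\{t\geq0\}$, with time slices $\Sigma_t$. As in \cite{He21}, a global solution means a solution on all of this half space. Let
\[
r=\abs{x},\quad \omega=x/r,\quad q=r-t,\quad L=\partial_t+\partial_r,\quad \Lb=\partial_t-\partial_r,\quad \jb{q}=(1+q^2)^{1/2}.
\]
Thus $L^\alpha=(1,\omega)$ and $L_\alpha=(-1,\omega)$. We write $A_L=L^\alpha A_\alpha$. The symbol $Z^I$ stands for a product of $\abs{I}$ of the vector fields
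\[
\partial_\alpha,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad \Omega_{0i}=t\partial_i+x_i\partial_t,\qquad S=t\partial_t+r\partial_r.
\]

\subsubsection{Scattering data and asymptotics}
The data are a complex function $\Phi(q,\omega)$ and four real functions $\cA_\alpha(q,\omega)$ on $\BR\times\BS^2$. Their size is
\begin{equation}\label{eq:size}
\ep=\norm{\Phi}_{N,\infty,\gamma}+\sum_{\alpha=0}^3\norm{\cA_\alpha}_{N,\infty,\gamma},\qquad
\norm{f}_{N,\infty,\gamma}=\sum_{j+\abs{\beta}\leq N}\sup_{q,\omega}\ \jb{q}^\gamma\abs{(\jb{q}\partial_q)^j\partial_\omega^\beta f}.
\end{equation}
They determine a current, its integral along null infinity, and the charge $\BFq$:
\[
\cJ=\Im(\Phi\overline{\partial_q\Phi}),\qquad \rho(\omega)=\int_{-\infty}^\infty\cJ(\eta,\omega)\,d\eta,\qquad \BFq=-\int_{\BS^2}\rho\,dS,\qquad c=\frac{\BFq}{4\pi}.
\]
Fix smooth cutoffs $\chi,\chi_{in},\chi_{ex}$ equal to $1$ on $(-\infty,\frac12]$, $(-\infty,-1]$, $[1,\infty)$ and equal to $0$ on $[\frac34,\infty)$, $[-\frac12,\infty)$, $(-\infty,\frac12]$, respectively. For a function $n$ on $\BS^2$ and $t>r$ let
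\[
h[n](t,x)=\frac1{4\pi}\int_{\BS^2}\frac{n(\sigma)}{t-x\cdot\sigma}\,dS(\sigma).
\]
Set
\[
H_\alpha=h[L_\alpha\rho],\qquad G=\int_q^\infty\cJ(\eta,\omega)\,d\eta-\chi_{in}(q)\rho(\omega),\qquad
B_\alpha=\cA_\alpha+\frac12L_\alpha G\ln\frac{2r}{\jb{q}}.
\]
The approximate solution $\Psi_{app}=(\phi_{app},A_{app})$ is
\begin{equation}\label{eq:app}
\begin{split}
\phi_{app}&=e^{-ic\ln r}\,\frac{\Phi(q,\omega)}{r}\,\chi\Bigl(\frac{\jb{q}}{r}\Bigr),\\
A_{\alpha,app}&=\chi_{ex}\Bigl(\frac t{12}\Bigr)\chi_{in}(q)H_\alpha+\frac cr\chi_{ex}(q)\delta_{\alpha0}+\frac{B_\alpha}{r}\,\chi\Bigl(\frac{\jb{q}}{r}\Bigr).
\end{split}
\end{equation}
This is exactly the approximate solution of \cite{He21}. We have only merged its two logarithmic terms, using $G=(1-\chi_{in})\int_q^\infty\cJ-\chi_{in}\int_{-\infty}^q\cJ$.

The asymptotic form $\Psi_{asy}=(\phi_{asy},A_{asy})$ at null infinity is obtained from \eqref{eq:app} by dropping the factors $\chi(\jb{q}/r)$ and $\chi_{ex}(t/12)$, and replacing $2r$ by $\jb{t+r}$ in $B_\alpha$. Since $\ln(\jb{t+r}/2r)$ and its derivatives are $\cO(r^{-1})$ for fixed $q$,
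\begin{equation}\label{eq:asy_app}
\abs{\Psi_{asy}-\Psi_{app}}+\abs{\partial(\Psi_{asy}-\Psi_{app})}=\cO(r^{-2})\quad\text{as $r\to\infty$ with $q$ fixed}.
\end{equation}

\subsubsection{Asymptotic Lorenz gauge condition}
The data are said to satisfy the \emph{asymptotic Lorenz gauge condition} if $\partial^\alpha A_{\alpha,asy}=\cO(r^{-2}\ln r)$ as $r\to\infty$, for each fixed $q$. We check in Lemma \ref{lem:gauge} that this is equivalent to the identity found in \cite{He21},
\begin{equation}\label{eq:ode}
\partial_q\bigl(\cA_L+c\chi_{in}(q)+c\chi_{ex}(q)\bigr)=0.
\end{equation}

\subsubsection{Statement of the main theorem}

\begin{thm}[Main theorem]\label{thm:main}
Let $N\geq7$ be an integer, $1/2<\gamma<1$ and $0<\kappa<\gamma-1/2$. There are constants $\ep_0,C>0$, depending only on $N,\gamma,\kappa$, with the following property. If $(\Phi,\cA_\alpha)$ satisfies the asymptotic Lorenz gauge condition and $\ep\leq\ep_0$, then \eqref{eq:mkg}, \eqref{eq:lorenz} have a global $C^2$ solution $\Psi=(\phi,A)$ whose remainders $u=\phi-\phi_{app}$ and $v_\alpha=A_\alpha-A_{\alpha,app}$ obey
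\begin{align}
\norm{Z^Iu}_{L^2(\Sigma_t)}+\norm{Z^Iv_\alpha}_{L^2(\Sigma_t)}&\leq C\ep\jb{t}^{-\kappa},&&\abs{I}\leq N-3,\label{eq:main_L2}\\
\abs{Z^Iu}+\abs{Z^Iv_\alpha}&\leq C\ep\jb{t+r}^{-1}\jb{t-r}^{-1/2}\jb{t}^{-\kappa},&&\abs{I}\leq N-5.\label{eq:main_pt}
\end{align}
At null infinity, $r(\Psi-\Psi_{asy})\to0$ as $r\to\infty$ with $q$ fixed. At timelike infinity,
\begin{equation}\label{eq:timelike}
\lim_{t\to\infty}tA_\alpha(t,ty)=\frac1{4\pi}\int_{-\infty}^\infty\int_{\BS^2}\frac{L_\alpha(\sigma)\cJ(\eta,\sigma)}{1-y\cdot\sigma}\,dS(\sigma)\,d\eta,\qquad\abs{y}<1.
\end{equation}
\end{thm}

The main theorem of \cite{He21} is the following consequence, restricted to $\abs{I}\leq N-4$ in the first bound and $\abs{I}\leq N-6$ in the second.

\begin{cor}\label{cor:he}
Let $N\geq7$, $1/2<\gamma<1$ and $0<\mu<\gamma-1/2$. Let $w=1+(1+\abs{q})^\mu$ for $q<0$ and $w=1+(1+q)^{1/2-\gamma}$ for $q\geq0$. The solution given by Theorem \ref{thm:main} with $\kappa=\frac\gamma2-\frac14$ satisfies
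\begin{align*}
\norm{w^{1/2}Z^Iu}_{L^2(\Sigma_t)}+\norm{w^{1/2}Z^Iv_\alpha}_{L^2(\Sigma_t)}&\leq C\ep\jb{t}^{-\frac\gamma2+\frac\mu2+\frac14},&&\abs{I}\leq N-3,\\
\abs{w^{1/2}Z^Iu}+\abs{w^{1/2}Z^Iv_\alpha}&\leq C\ep\jb{t+r}^{-1}\jb{t-r}^{-1/2}\jb{t}^{-\frac\gamma2+\frac\mu2+\frac14},&&\abs{I}\leq N-5.
\end{align*}
\end{cor}

\begin{proof}
Since $q\geq-t$, we have $w\leq2(1+t)^\mu$ everywhere.
\end{proof}

\subsection{Related works}

Decay of small MKG fields with nonzero charge was proved by Lindblad-Sterbenz \cite{LS06}. The Lorenz gauge asymptotics in \cite{CKL19} build on Lindblad's work on the Einstein equations \cite{Lind17}. Lindblad-Schlue \cite{LV17} solved the backward problem for semilinear models with the weak null condition by correcting an approximate solution. In \cite{LV23} they expanded homogeneous solutions such as $h[n]$ near the light cone, and our Lemma \ref{lem:hom} is an elementary statement of this kind.

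The closest work is \cite{He21}. From it we take the formulation of the problem, the approximate solution with its leading order cancellations, the use of a Hardy inequality along outgoing null rays, and the recovery of the gauge condition from the wave equation for $\lambda$. Chen \cite{Chen23} treated the massive system. Dai-Mei-Wei-Yang \cite{DMWY23} allowed large data, in a gauge invariant formulation and with much faster decay towards timelike infinity; their assumptions were later weakened by Dai-Yang \cite{DY24}. The argument of \cite{DMWY23} combines conformal compactification, a characteristic initial value problem, and weighted conformal multipliers. In part of the exterior it absorbs the charge term into a bulk term generated by a power of $t+r$, as we do everywhere.

Our linear estimate belongs to a known family. Multipliers that are weighted combinations of $S$ and $rL$, together with the corresponding spacetime norms, were used near null infinity by Hintz-Vasy \cite{HV20,HV26}. Kadar-Kehrberger \cite{KK25} applied similar estimates to scattering problems near spacelike infinity. Gaining control of $L\varphi$ from a monotone weight in $q$ goes back to Alinhac \cite{Al01}; see also \cite{LR10}. What we add is one explicit multiplier which works backwards on the whole half space, and the observation that its norms suffice for every step of He's theorem. None of the results mentioned in this subsection is used in the proof.

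\subsection{Sketch of the proof}

Let $\tau_+=1+t+r$ and $\tau_-=1+\abs{q}$.

\subsubsection{The choice of multiplier}
The difficult terms in the equations for the remainder have the form $\ep\tau_+^{-1}\partial\varphi$. Put $\psi=r\varphi$ and consider a multiplier $bL\psi+\bb\,\Lb\psi$ whose coefficients are suitable powers of $\tau_\pm$. It produces the spacetime terms $b\tau_-^{-1}\abs{L\psi}^2+\bb\tau_+^{-1}\abs{\Lb\psi}^2$, and the worst error is $\ep b\tau_+^{-1}\abs{L\psi}\abs{\Lb\psi}$. The Cauchy-Schwarz inequality absorbs this error if $b/\bb\lesssim\tau_+/\tau_-$.

For the conformal Morawetz multiplier used in \cite{He21} the ratio is $(\tau_+/\tau_-)^2$. This is why that proof has to integrate by parts in $q$, insert the equations again, integrate by parts a second time, and commute the charge term exactly. We take $b/\bb\sim\tau_+/\tau_-$, as for the scaling field. The remainder is still controlled in $L^2$, thanks to an overall factor $\tau_+^a$ with $a>1$. The outcome is the estimate
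\[
\bigl\Vert\,\tau_+\abs{L\varphi}+\tau_-\abs{\partial\varphi}+\abs{\varphi}\,\bigr\Vert_{L^2(\nu)}\lesssim\norm{\tau_+\tau_-\Box\varphi}_{L^2(\nu)}
\]
for an explicit measure $\nu$ on spacetime (Section \ref{sec:prelim}).

\subsubsection{The reduced equations and the gauge condition}
After multiplication by $\tau_+\tau_-$, every term containing the remainder is bounded pointwise by $\ep$ times the integrand on the left. We need only one structural fact, namely that the logarithmic part of $A_{\alpha,app}$ is a multiple of $L_\alpha$ (Section \ref{sec:asym}). The error of $\Psi_{app}$, multiplied by $\tau_+\tau_-$, is $\cO(\ep\tau_+^{-1-\gamma})$, and this lies in $L^2(\nu)$. So the contraction principle solves \eqref{eq:rmkg} at once for all $t\geq0$ (Section \ref{sec:reduced}). No bootstrap argument or limit of truncated nonlinear problems is needed. Finally, the same estimate applied to $\lambda$ gives $\lambda=0$ (Section \ref{sec:mkg}).

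\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{subsec:notation}

Implicit constants depend only on $N,\gamma,\kappa$ and the fixed cutoffs, and we assume $\ep\leq1$. We write
\[
f=\cO_j(g)\quad\text{if}\quad\abs{Z^If}\lesssim g\ \text{ for all }\abs{I}\leq j,
\qquad\qquad \Lambda=1+\ln(\tau_+/\tau_-).
\]
Such bounds can be multiplied, by the Leibniz rule. We use the following standard facts \cite[Chapter II]{Sogge08}. The commutator $[Z,Z']$ is a constant linear combination of the fields $Z$, and $[Z,\partial_\alpha]$ is one of the fields $\partial_\beta$. We have $[\Box,S]=2\Box$, while the other fields commute with $\Box$. Also
\begin{equation}\label{eq:vf}
(t+r)L=S+\omega^i\Omega_{0i},\qquad \tau_+\abs{Lf}+\tau_-\abs{\partial f}\lesssim\sum_{\abs{I}=1}\abs{Z^If}.
\end{equation}
In particular $f=\cO_{j+1}(g)$ implies $\partial f=\cO_j(g/\tau_-)$.

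Where $r\sim\tau_+$ we use $(r,q,\omega)$ as coordinates. Then $\partial_q=-\partial_t$, and $L$ is the derivative in $r$ at fixed $q$. We have
\[
\partial_i=\omega_i(\partial_q+L)+r^{-1}\omega^j\Omega_{ji},\qquad S=rL+q\partial_q,\qquad
\Omega_{0i}=\omega_i(tL-q\partial_q)+tr^{-1}\omega^j\Omega_{ji}.
\]
By these formulas and \eqref{eq:vf}, the families $\{Z\}$ and $\{rL,\jb{q}\partial_q,\Omega_{ij}\}$ are linear combinations of each other in such a region. The coefficients remain bounded under repeated application of either family. So $\cO_j$ may be tested there with the second family. In these coordinates
\begin{align}
\partial_\alpha f&=L_\alpha\partial_qf+\cO_j(r^{-1}g)\qquad\text{if }f=\cO_{j+1}(g),\label{eq:grad}\\
\Box(f/r)&=2r^{-1}\partial_qLf+r^{-1}L^2f+r^{-3}\Delta_\omega f.\label{eq:box}
\end{align}
The last two terms of \eqref{eq:box} are $\cO_j(r^{-3}g)$ if $f=\cO_{j+2}(g)$.

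\subsection{The spacetime estimate}

Fix
\[
\delta=\tfrac23\bigl(\gamma-\tfrac12-\kappa\bigr)\in(0,\tfrac13),\qquad a=1+\delta+2\kappa=2\gamma-2\delta,
\]
and define
\[
W=\begin{cases}\tau_+^a\tau_-^{\delta},&q\leq0,\\ \tau_+^a\tau_-^{-\delta},&q\geq0,\end{cases}
\qquad d\nu=\frac{W}{\tau_+\tau_-}\,dx\,dt,\qquad
\abs{\varphi}_*=\tau_+\abs{L\varphi}+\tau_-\abs{\partial\varphi}+\abs{\varphi}.
\]
The weight is locally Lipschitz, with
\begin{equation}\label{eq:W}
LW=2aW/\tau_+,\qquad \Lb W=2\delta W/\tau_-.
\end{equation}
Integrating first in $q$ over $\abs{q}\leq\tau_+$, and using $r\leq\tau_+$, we find
\begin{equation}\label{eq:integrable}
\norm{\tau_+^{-1-\gamma}}_{L^2(\nu)}^2\lesssim\int_1^\infty\tau_+^{a-1-2\gamma+\delta}\,d\tau_+=\int_1^\infty\tau_+^{-1-\delta}\,d\tau_+<\infty.
\end{equation}
Let $X_j$ and $Y_j$ be the Banach spaces of functions on $\BR^{1+3}_+$ with finite norms
\[
\norm{\varphi}_{X_j}=\sum_{\abs{I}\leq j}\bigl\Vert\,\abs{Z^I\varphi}_*\bigr\Vert_{L^2(\nu)},\qquad
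\norm{F}_{Y_j}=\sum_{\abs{I}\leq j}\norm{\tau_+\tau_-Z^IF}_{L^2(\nu)}.
\]
On bounded sets these are equivalent to the spacetime $H^{j+1}$ and $H^j$ norms.

Let $\cD$ consist of the restrictions to $\BR^{1+3}_+$ of functions in $C_0^\infty(\BR^{1+3})$. Let $\zeta_T=\zeta(t/T,x/T)$ for $T\geq1$, where $\zeta\in C_0^\infty(\BR^{1+3})$ equals $1$ near the origin. Then $\abs{\partial^\beta Z^I\zeta_T}\lesssim\tau_+^{-\abs{\beta}}$ uniformly in $T$. Multiplying by $\zeta_T$ and mollifying therefore shows that $\cD$ is dense in $X_j$ and in $Y_j$.

\begin{prop}\label{prop:estimate}
Every $\varphi\in\cD$ satisfies
\begin{equation}\label{eq:estimate}
\norm{\varphi}_{X_0}\lesssim\norm{\Box\varphi}_{Y_0}.
\end{equation}
\end{prop}

\begin{proof}
We may take $\varphi$ real. Put $\psi=r\varphi$, so that $r\Box\varphi=-L\Lb\psi+r^{-2}\Delta_\omega\psi$. Our multiplier is
\[
\cM=bL+\bb\,\Lb,\qquad b=W\tau_+,\quad \bb=W\theta(q),\qquad
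\theta(q)=\begin{cases}1-q,&q\leq0,\\ 1+\delta q,&q\geq0.\end{cases}
\]
Observe that
\begin{equation}\label{eq:theta}
\delta\tau_-\leq\theta\leq\tau_-,\qquad\theta'\leq\delta,\qquad\tau_+-\theta\leq2r,\qquad\theta=\tau_+\ \text{ on }r=0.
\end{equation}
Up to a divergence on $\BS^2$,
\[
2r\Box\varphi\;\cM\psi=-b\,\Lb\bigl((L\psi)^2\bigr)-\bb\,L\bigl((\Lb\psi)^2\bigr)-r^{-2}\cM\bigl(\abs{\nabla_\omega\psi}^2\bigr).
\]
We integrate against $dr\,dS\,dt$ and integrate by parts. On $r=0$ we have $L\psi=-\Lb\psi=\varphi$ and $r^{-1}\nabla_\omega\psi=\nabla_\omega\varphi=0$. So the boundary term there is the integral of $(\bb-b)\varphi^2$, which vanishes. The boundary term on $t=0$ is the integral of $b(L\psi)^2+\bb(\Lb\psi)^2+(b+\bb)\abs{\nabla_\omega\varphi}^2\geq0$. Hence
\begin{equation}\label{eq:identity}
\int\Bigl((\Lb b)(L\psi)^2+(L\bb)(\Lb\psi)^2+\Gamma\abs{\nabla_\omega\varphi}^2\Bigr)dr\,dS\,dt\leq2\int r\Box\varphi\;\cM\psi\,dr\,dS\,dt,
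\end{equation}
where $\Gamma=Lb+\Lb\,\bb-2(b-\bb)/r$. By \eqref{eq:W} and \eqref{eq:theta},
\[
\Lb b=2\delta W\frac{\tau_+}{\tau_-},\qquad L\bb\geq2a\delta W\frac{\tau_-}{\tau_+},\qquad
\Gamma\geq\bigl(2(a+1)-2\delta-4\bigr)W=4\kappa W.
\]
The left side of \eqref{eq:identity} therefore controls
\[
E^2:=\int\frac{\tau_+^2(L\psi)^2+\tau_-^2(\Lb\psi)^2+\tau_+\tau_-\abs{\nabla_\omega\varphi}^2}{r^2}\,d\nu.
\]
The right side is $\lesssim E\norm{\Box\varphi}_{Y_0}$ by Cauchy-Schwarz. Thus $E\lesssim\norm{\Box\varphi}_{Y_0}$.

It remains to prove
\begin{equation}\label{eq:hardy}
\norm{r^{-1}\tau_+\varphi}_{L^2(\nu)}\lesssim E.
\end{equation}
Indeed, $L\varphi=(L\psi-\varphi)/r$ and $\Lb\varphi=(\Lb\psi+\varphi)/r$, so \eqref{eq:hardy} gives $\norm{\varphi}_{X_0}\lesssim E$. The integral of
\[
L\bigl(W\tau_-^{-1}\psi^2\bigr)=2aW(\tau_+\tau_-)^{-1}\psi^2+2W\tau_-^{-1}\psi L\psi
\]
against $dr\,dS\,dt$ is nonpositive. By Cauchy-Schwarz, $a\norm{\varphi}_{L^2(\nu)}\leq E$. This proves \eqref{eq:hardy} on the set $r\geq(1+t)/2$, where $\tau_+\leq3r$. On the set $r\leq r_0:=(1+t)/2$ we have $\tau_+\sim\tau_-\sim1+t$ and $W\sim(1+t)^{a+\delta}$. There \eqref{eq:hardy} follows from Hardy's inequality $\int_0^{r_0}r^{-2}\psi^2\,dr\leq4\int_0^{r_0}(\partial_r\psi)^2\,dr$, applied for each $t$ and $\omega$.
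\end{proof}

\begin{cor}\label{cor:inverse}
\textup{(i)} For each $j\leq N$, the operator $\Box$ has a bounded right inverse $\Box^{-1}:Y_j\to X_j$, which maps real functions to real functions.

\textup{(ii)} The estimate \eqref{eq:estimate} holds for every $\varphi\in X_0$ which is $H^2$ on bounded subsets of $\BR^{1+3}_+$.
\end{cor}

\begin{proof}
(i) For $F\in\cD$, let $\Box^{-1}F$ be the solution of $\Box\varphi=F$ that vanishes for large $t$. It belongs to $\cD$ by finite speed of propagation. Applying \eqref{eq:estimate} to each $Z^I\varphi$ gives $\norm{\varphi}_{X_j}\lesssim\norm{F}_{Y_j}$. Now extend by density.

(ii) By mollification, \eqref{eq:estimate} holds for $\zeta_T\varphi$. The function $\tau_+\tau_-\abs{[\Box,\zeta_T]\varphi}$ is $\lesssim\abs{\varphi}_*$ and is supported where $\tau_+\sim T$. So it tends to $0$ in $L^2(\nu)$ as $T\to\infty$.
\end{proof}

\subsection{Decay on time slices}

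We recall the Klainerman-Sobolev inequality \cite{Kl85}, \cite[Chapter II]{Sogge08}: for $\varphi\in\cD$ and $t\geq0$,
\begin{equation}\label{eq:KS}
\tau_+\tau_-^{1/2}\abs{\varphi(t,x)}\lesssim\sum_{\abs{I}\leq2}\norm{Z^I\varphi}_{L^2(\Sigma_t)}.
\end{equation}

\begin{lem}\label{lem:decay}
For all $t\geq0$,
\[
\norm{\varphi}_{L^2(\Sigma_t)}\lesssim\jb{t}^{-\kappa}\norm{\varphi}_{X_0},\qquad
\abs{\varphi(t,x)}\lesssim\tau_+^{-1}\tau_-^{-1/2}\jb{t}^{-\kappa}\norm{\varphi}_{X_2}.
\]
\end{lem}

\begin{proof}
By density we may take $\varphi\in\cD$. The weight $r^2W/\tau_-$ increases along $L$. Integrating along the outgoing null rays that start on $\Sigma_t$, we get
\[
\int_{\Sigma_t}\frac{W}{\tau_-}\abs{\varphi}^2\,dx\leq2\int\abs{\varphi}\,\tau_+\abs{L\varphi}\,d\nu\leq\norm{\varphi}_{X_0}^2.
\]
Since $W/\tau_-\geq\tau_+^{a-1-\delta}=\tau_+^{2\kappa}$, the first bound follows. The second follows from the first and \eqref{eq:KS}.
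\end{proof}

\section{Asymptotics at infinity}\label{sec:asym}

In this section we describe $\Psi_{app}$. We call
\[
\cW=\{t>12,\ \jb{q}<r/2\}
\]
the wave zone. In $\cW$ we have $r\sim\tau_+$, and the factors $\chi(\jb{q}/r)$ and $\chi_{ex}(t/12)$ in \eqref{eq:app} equal $1$. Outside $\cW$ we have $\tau_-\sim\tau_+$ and $\Lambda\sim1$.

\subsection{The homogeneous term}

Being a superposition of plane waves, $h[n]$ solves $\Box h[n]=0$ in $t>r$.

\begin{lem}\label{lem:hom}
Let $\norm{n}_{C^{N-1}(\BS^2)}\leq1$. In $\cW\cap\{q\leq-1/2\}$ we have $h[n]=\cO_{N-1}(r^{-1}\Lambda)$ and
\begin{align}
h[n]&=\frac{n(\omega)}{2r}\ln\frac{t+r}{t-r}+\cO_{N-3}(r^{-1}),\label{eq:hom1}\\
L(rh[n])&=\frac{n(\omega)}{2r}+\cO_{N-3}(r^{-2}\tau_-\Lambda).\label{eq:hom2}
\end{align}
\end{lem}

\begin{proof}
Let $n_s(\omega)$ be the mean of $n$ over the circle $\{\sigma\in\BS^2:\sigma\cdot\omega=s\}$, and let $P=t-rs=r(1-s)+\abs{q}$. Then
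\begin{equation}\label{eq:means}
h[n]=\frac12\int_{-1}^1\frac{n_s(\omega)}{P}\,ds,\qquad L(rh[n])=\frac{t-r}2\int_{-1}^1\frac{n_s(\omega)}{P^2}\,ds.
\end{equation}
Repeated application of $rL$ and $\jb{q}\partial_q$ preserves the size of $P^{-1}$ and $P^{-2}$, uniformly in $s$. Rotations commute with $n\mapsto n_s$. Since $\int_{-1}^1P^{-1}ds=r^{-1}\ln\frac{t+r}{t-r}\lesssim r^{-1}\Lambda$, the first claim follows.

If $n_s$ is replaced by $n$, the two expressions in \eqref{eq:means} become $\frac{n}{2r}\ln\frac{t+r}{t-r}$ and $\frac{n}{t+r}=\frac n{2r}+\cO_{N-1}(r^{-2}\tau_-)$. To estimate the error, pair opposite points of the circle and apply Taylor's formula along the great circle through them and $\omega$. The linear terms cancel, so $\abs{n_s-n}\lesssim(\arccos s)^2\norm{n}_{C^2}\lesssim(1-s)\norm{n}_{C^2}$. The same applies to the angular derivatives of $n$. Hence
\[
n_s-n=\cO_{N-3}(1-s)=\cO_{N-3}(P/r).
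\]
Inserting this in \eqref{eq:means} gives \eqref{eq:hom1} and \eqref{eq:hom2}.
\end{proof}

\subsection{Size of the approximate solution}

By \eqref{eq:size}, $\abs{c}+\norm{\rho}_{C^{N-1}}\lesssim\ep^2$. Wherever $r\sim\tau_+$ we have $\Phi,\cA_\alpha=\cO_N(\ep\tau_-^{-\gamma})$ and $\cJ=\cO_{N-1}(\ep^2\tau_-^{-1-2\gamma})$. Recall that $G=\int_q^\infty\cJ$ for $q\geq-1/2$ and $G=-\int_{-\infty}^q\cJ$ for $q\leq-1$. Therefore
\begin{equation}\label{eq:GB}
G=\cO_{N-1}(\ep^2\tau_-^{-2\gamma}),\qquad\partial_qG=-\cJ-\chi_{in}'\rho,\qquad B_\alpha=\cO_{N-1}(\ep\tau_-^{-\gamma}\Lambda).
\end{equation}

\begin{lem}\label{lem:size}
On $\BR^{1+3}_+$,
\begin{equation}\label{eq:app_size}
\phi_{app}=\cO_N(\ep\tau_+^{-1}\tau_-^{-\gamma}),\qquad A_{\alpha,app}=\cO_{N-1}(\ep\tau_+^{-1}\Lambda).
\end{equation}
In $\cW$ there is a function $\ell=\cO_{N-3}(\ep\tau_+^{-1}\Lambda)$ such that
\begin{equation}\label{eq:ell}
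A_{\alpha,app}=\ell L_\alpha+\cO_{N-3}(\ep\tau_+^{-1}).
\end{equation}
\end{lem}

\begin{proof}
We have $r\sim\tau_+$ on the supports of $\chi(\jb{q}/r)$ and $\chi_{ex}(q)$. The bounds above therefore cover every term of \eqref{eq:app} except the one containing $H_\alpha$. In $\cW$ that term is covered by Lemma \ref{lem:hom}. On its support outside $\cW$ we have $t-x\cdot\sigma\sim\tau_+$, so $H_\alpha=\cO_N(\ep^2\tau_+^{-1})$. Moreover, the smooth factor $\chi_{ex}(t/12)\chi_{in}(q)$ varies outside $\cW$ only in the compact set $\{6\leq t\leq12,\ r\leq t-1/2\}$. This proves \eqref{eq:app_size}. By \eqref{eq:hom1}, the decomposition \eqref{eq:ell} holds with
\[
\ell=\frac1{2r}\Bigl(\chi_{in}\rho\ln\frac{t+r}{t-r}+G\ln\frac{2r}{\jb{q}}\Bigr).\qedhere
\]
\end{proof}

\subsection{Asymptotic Lorenz gauge condition}

\begin{lem}\label{lem:gauge}
The asymptotic Lorenz gauge condition is equivalent to \eqref{eq:ode}. When it holds,
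\begin{align}
A_{L,app}&=c/r+\cO_{N-1}(\ep r^{-2}\tau_-\Lambda)&&\text{in }\cW,\label{eq:AL}\\
\partial^\alpha A_{\alpha,app}&=\cO_{N-2}(\ep\tau_+^{-2}\Lambda)&&\text{in }\BR^{1+3}_+.\label{eq:div}
\end{align}
\end{lem}

\begin{proof}
We have $L^\alpha(\omega)L_\alpha(\sigma)=\omega\cdot\sigma-1=-(t-x\cdot\sigma+q)/r$. Hence $H_L=c/r-(q/r)h[\rho]$. Also $B_L=\cA_L$, because $L$ is null. By Lemma \ref{lem:hom}, in $\cW$,
\[
A_{L,app}=r^{-1}\bigl(\cA_L+c\chi_{in}+c\chi_{ex}\bigr)+\cO_{N-1}(\ep r^{-2}\tau_-\Lambda).
\]
Since $\partial_qL^\alpha=0$, it follows from \eqref{eq:grad} and \eqref{eq:app_size} that, in $\cW$,
\[
\partial^\alpha A_{\alpha,app}=r^{-1}\partial_q\bigl(\cA_L+c\chi_{in}+c\chi_{ex}\bigr)+\cO_{N-2}(\ep r^{-2}\Lambda).
\]
In view of \eqref{eq:asy_app}, this proves the equivalence, and also \eqref{eq:div} in $\cW$. Outside $\cW$, \eqref{eq:div} follows from \eqref{eq:app_size}. Finally, letting $q\to\infty$ shows that \eqref{eq:ode} forces $\cA_L+c\chi_{in}+c\chi_{ex}=c$, which gives \eqref{eq:AL}.
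\end{proof}

\section{Reduced MKG equations}\label{sec:reduced}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and $k=N-3\geq4$. We use $X_k$ and $Y_k$ also for pairs $V=(u,v)$ with $u$ complex and $v_\alpha$ real. In this section we prove the following.

\begin{prop}\label{prop:reduced}
If $\ep$ is small enough, there is $V\in X_k$ with $\norm{V}_{X_k}\lesssim\ep$ such that $\Psi_{app}+V$ solves \eqref{eq:rmkg}.
\end{prop}

\subsection{Estimates for the approximate solution}

\begin{lem}\label{lem:error}
The error $R=\cN(\Psi_{app})-\Box\Psi_{app}$ satisfies
\begin{equation}\label{eq:error}
R=\cO_k(\ep\tau_+^{-3}\tau_-^{-\gamma}\Lambda^2),\qquad\norm{R}_{Y_k}\lesssim\ep.
\end{equation}
\end{lem}

\begin{proof}
Since $\gamma<1$, we have $(\tau_-/\tau_+)^{1-\gamma}\Lambda^2\lesssim1$. The first bound thus gives $\tau_+\tau_-R=\cO_k(\ep\tau_+^{-1-\gamma})$, and the second follows by \eqref{eq:integrable}.

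To prove the first, we drop the subscript $app$ and write $\equiv$ for equality modulo $\cO_k(\ep\tau_+^{-3}\tau_-^{-\gamma}\Lambda^2)$. The cubic terms of $\cN(\Psi)$ are $\equiv0$ by \eqref{eq:app_size}. By \eqref{eq:box}, the term $c\chi_{ex}(q)/r$ is annihilated by $\Box$.

Outside $\cW$ no cancellation is needed. There each derivative $\partial$ gains a factor $\tau_+^{-1}$, and both $\phi$ and $r^{-1}B_\alpha\chi(\jb{q}/r)$ are $\cO_{N-1}(\ep\tau_+^{-1-\gamma})$. So their images under $\Box$, and the quadratic terms of $\cN(\Psi)$, are $\equiv0$. The remaining term $\Box(\chi_{ex}(t/12)\chi_{in}(q)H_\alpha)$ is $\cO_k(\ep^2)$ on the compact set in the proof of Lemma \ref{lem:size}, and vanishes elsewhere outside $\cW$.

In $\cW$ we have $L(r\phi)=-ic\phi$. Hence \eqref{eq:box}, \eqref{eq:grad} and \eqref{eq:AL} give
\[
\Box\phi\equiv-\frac{2ic}{r}\partial_q\phi\equiv-2iA_L\partial_q\phi\equiv-2iA^\alpha\partial_\alpha\phi.
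\]
For the potential, we use \eqref{eq:box} together with $\Box H_\alpha=0$ and \eqref{eq:hom2}, noting that $\tau_-\sim1$ on the support of $\chi_{in}'$. We also use $LB_\alpha=L_\alpha G/2r$ and \eqref{eq:GB}. This yields
\[
\Box(\chi_{in}H_\alpha)=\frac2r\chi_{in}'L(rH_\alpha)\equiv\frac{L_\alpha\chi_{in}'\rho}{r^2},\qquad
\Box\frac{B_\alpha}r\equiv\frac{L_\alpha\partial_qG}{r^2}=-\frac{L_\alpha(\cJ+\chi_{in}'\rho)}{r^2}.
\]
Adding these and using \eqref{eq:grad} once more,
\[
\Box A_\alpha\equiv-r^{-2}L_\alpha\cJ=-L_\alpha\Im(\phi\overline{\partial_q\phi})\equiv-\Im(\phi\overline{\partial_\alpha\phi}).\qedhere
\]
\end{proof}

\subsection{Estimates for the nonlinear terms}

Write $\cN(\Psi)=\cQ(\Psi,\Psi)+\cC(\Psi,\Psi,\Psi)$, with the real multilinear forms
\[
\cQ(\Psi,\Psi')=\bigl(-2iA^\alpha\partial_\alpha\phi',\,-\Im(\phi\overline{\partial_\alpha\phi'})\bigr),\qquad
\cC(\Psi,\Psi',\Psi'')=\bigl(A^\alpha A'_\alpha\phi'',\,\Re(\phi\overline{\phi'})A''_\alpha\bigr).
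\]

\begin{lem}\label{lem:nonlinear}
Suppose that each argument of $\cQ$ or $\cC$ is either $\Psi_{app}$ or an element of $X_k$, and that at least one is of the second kind. Then the $Y_k$ norm of the result is bounded by a constant times the product of the sizes of the arguments. Here $\Psi_{app}$ has size $\ep$, and $V\in X_k$ has size $\norm{V}_{X_k}$.
\end{lem}

\begin{proof}
Let $[V]=\sum_{\abs{I}\leq k}\abs{Z^IV}_*$, so that $\norm{[V]}_{L^2(\nu)}\leq\norm{V}_{X_k}$. By definition,
\begin{equation}\label{eq:high}
V=\cO_k([V]),\qquad\partial V=\cO_k(\tau_-^{-1}[V]).
\end{equation}
By Lemma \ref{lem:decay} and \eqref{eq:vf},
\begin{equation}\label{eq:low}
V=\cO_{k-2}\bigl(\tau_+^{-1}\norm{V}_{X_k}\bigr),\qquad\partial V=\cO_{k-3}\bigl((\tau_+\tau_-)^{-1}\norm{V}_{X_k}\bigr).
\end{equation}
Let $\abs{I}\leq k$. It suffices to bound each term in the Leibniz expansion of $Z^I\cQ$ or $Z^I\cC$ by $(\tau_+\tau_-)^{-1}[V]$ times the sizes of the other arguments, for some argument $V\in X_k$.

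\emph{The cubic terms.} Among the arguments in $X_k$, choose one that carries the most vector fields, and apply \eqref{eq:high} to it. Any other argument in $X_k$ carries at most $k/2\leq k-2$. By \eqref{eq:low} and \eqref{eq:app_size}, each of the two remaining factors is at most $\tau_+^{-1}\Lambda$ times its size. This suffices, since $\tau_+^{-2}\Lambda^2\lesssim(\tau_+\tau_-)^{-1}$.

\emph{The term $\cQ(V,V')$.} Consider $\abs{Z^JV}\abs{Z^K\partial V'}$ with $\abs{J}+\abs{K}\leq k$. Either $\abs{J}\leq k-2$, or $\abs{K}\leq1\leq k-3$. Apply \eqref{eq:low} to the corresponding factor and \eqref{eq:high} to the other.

\emph{The term $\cQ(V,\Psi_{app})$.} Use \eqref{eq:high} and $\partial\phi_{app}=\cO_k(\ep(\tau_+\tau_-)^{-1})$.

\emph{The term $\cQ(\Psi_{app},V)$.} By Lemma \ref{lem:size} and \eqref{eq:high}, this is $\cO_k(\ep(\tau_+\tau_-)^{-1}[V])$, apart from the contribution $-2i\ell Lu$ in $\cW$. There $\ell=\cO_k(\ep\tau_-^{-1})$. By \eqref{eq:vf}, $L$ is a combination of the fields $Z$ with coefficients $\cO_k(\tau_+^{-1})$ in $\cW$. Therefore, for $\abs{K}\leq k$,
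\[
\abs{Z^KLu}\lesssim\abs{LZ^Ku}+\tau_+^{-1}\sum_{\abs{J}\leq\abs{K}}\abs{Z^Ju}\lesssim\tau_+^{-1}[V].
\]
So $\ell Lu=\cO_k(\ep(\tau_+\tau_-)^{-1}[V])$ as well.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reduced}}

By Corollary \ref{cor:inverse}(i) and Lemmas \ref{lem:error} and \ref{lem:nonlinear}, the formula
\[
\mathcal{T}(V)=\Box^{-1}\bigl(\cN(\Psi_{app}+V)-\Box\Psi_{app}\bigr)
\]
defines a map from $X_k$ to itself, and $\norm{\mathcal{T}(0)}_{X_k}\leq C_1\ep$. The difference $\cN(\Psi_{app}+V)-\cN(\Psi_{app}+V')$ is a sum of terms $\cQ$ and $\cC$ with one argument equal to $V-V'$ and the others among $\Psi_{app},V,V'$. On the closed ball of radius $2C_1\ep$ in $X_k$, Lemma \ref{lem:nonlinear} thus gives
\[
\norm{\mathcal{T}(V)-\mathcal{T}(V')}_{X_k}\leq C_2\ep\norm{V-V'}_{X_k}.
\]
If $C_2\ep\leq1/2$, then $\mathcal{T}$ is a contraction of this ball into itself. Its fixed point satisfies $\Box(\Psi_{app}+V)=\cN(\Psi_{app}+V)$. \qed

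\section{MKG equations}\label{sec:mkg}

It remains to check that the solution of the reduced equations satisfies the gauge condition and has the stated behavior.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi=\Psi_{app}+V$, with $V=(u,v)$ given by Proposition \ref{prop:reduced}. Locally $V\in H^5\subset C^2$, so $\Psi$ is a $C^2$ solution of \eqref{eq:rmkg}. Lemma \ref{lem:decay}, applied to $Z^IV$, gives \eqref{eq:main_L2} and \eqref{eq:main_pt}.

The limit at null infinity follows from \eqref{eq:main_pt} and \eqref{eq:asy_app}. At the point $(t,ty)$, with $\abs{y}<1$ fixed and $t$ large, \eqref{eq:app}, \eqref{eq:GB} and \eqref{eq:main_pt} give $A_\alpha=H_\alpha+\cO(t^{-1-\gamma})+\cO(t^{-3/2-\kappa})$. This proves \eqref{eq:timelike}.

Now consider $\lambda=\partial^\alpha A_{\alpha,app}+\partial^\alpha v_\alpha$. The second term lies in $X_{k-1}$. By \eqref{eq:div} and \eqref{eq:vf}, the first satisfies
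\[
\abs{\partial^\alpha A_{\alpha,app}}_*\lesssim\ep\tau_+^{-2}\Lambda\lesssim\ep\tau_+^{-1-\gamma},
\]
so it lies in $X_0$ by \eqref{eq:integrable}. Both terms are $H^2$ on bounded sets. The reduced equations say that $D^\alpha D_\alpha\phi=i\lambda\phi$ and $\Box A_\alpha=-J_\alpha$. Therefore
\[
\Box\lambda=-\partial^\alpha J_\alpha=-\Im(\phi\overline{D^\alpha D_\alpha\phi})=\abs{\phi}^2\lambda.
\]
Since $\abs{\phi}\lesssim\ep\tau_+^{-1}$, Corollary \ref{cor:inverse}(ii) yields
\[
\norm{\lambda}_{X_0}\lesssim\bigl\Vert\tau_+\tau_-\abs{\phi}^2\lambda\bigr\Vert_{L^2(\nu)}\lesssim\ep^2\norm{\lambda}_{X_0}<\infty.
\]
For $\ep$ small this forces $\lambda=0$. Then $D^\alpha D_\alpha\phi=0$ and $\partial^\beta F_{\alpha\beta}=\partial_\alpha\lambda-\Box A_\alpha=J_\alpha$, which is \eqref{eq:mkg}.
\end{proof}

\end{document}
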